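\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\def\ff{{\mathcal F}}
\def\C{{\mathcal C}}
\def\D{{\mathcal D}}
\def\G{{\mathcal G}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\PP{{\mathbb P}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gcld}{gcld}
\DeclareMathOperator{\dv}{div}

\title{Deciding Unirationality of Differential Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the rational parametrization problem for ordinary differential curves of arbitrary order and degree. We first characterize unirationality by means of a subfield of transcendence degree at most one, canonically attached to the curve. We then give an algorithm which decides whether an implicitly given differential curve is unirational and, if it is, computes a proper parametrization. Fu and Li had given such an algorithm for linear curves. Finally, we determine the effective differential fields over which the problem is decidable: they are exactly those in which one can recognize the integers and decide whether a conic has a point. They include $\Q$, $\Q(t)$ and the algebraic closure of every finitely generated differential field.
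\end{abstract}

\section{Introduction}

An algebraic curve has a rational parametrization exactly when it is birational to a conic with a rational point, and there are well-developed algorithms to find one \cite{SWP}. For differential curves, Ritt's differential L\"uroth theorem \cite{Ritt} shows that any differential rational parametrization can be replaced by a proper one. This replacement was made algorithmic by Gao \cite{Gao} and quantitative by D'Alfonso, Jeronimo and Solern\'o \cite{DJS}. These works start from a given parametrization.

The problem of finding a parametrization from the implicit equation $A(x,y)=0$ was taken up by Fu and Li \cite{FL}. They proved that a linear differential curve $L_1(x)+L_2(y)+a=0$ is unirational if and only if $\gcld(L_1,L_2)=1$, and they derived a parametrization algorithm for such curves \cite[Theorem 5.4]{FL}. They left the nonlinear case as their principal open problem \cite[Section 6]{FL}. They also asked for an estimate of the least degree of a proper parametrization \cite[Remark 3.11]{FL}.

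Two other lines of work are close to this problem. The local analytic analogue goes back to Cartan \cite{Cartan} and is known in control theory as flatness of single-input systems. There the answer depends on the integrability of one differential form, which generates the linearized system \cite{AMP}. A rational parametrization requires a \emph{rational} first integral of this form, and the search for one is an instance of Poincar\'e's problem. Very recently, Huang, Liu and Zhang \cite{HLZ} solved Poincar\'e's problem for foliations on surfaces over $\overline\Q$. They show that a first integral of large degree forces an algebraic integrating factor of bounded degree. They then test this factor using reduction modulo primes and endomorphisms of abelian varieties over number fields. For differential curves over $\overline\Q$, where the derivation is zero, one could apply their algorithm to a surface section. It does not cover fields with a nonzero derivation, such as $\Q(t)$.

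In this paper, we solve the parametrization problem for all differential curves, under the weakest possible assumption on the base field. Let $\ff$ be a computable differential field of characteristic zero over which polynomials can be factored. Theorem \ref{th-main} states the following.
\begin{quote}\em
Unirationality of differential curves over $\ff$ is decidable if and only if one can decide whether an element of $\ff$ is an integer and whether a conic over $\ff$ has an $\ff$-point. In that case a proper parametrization can be computed whenever one exists.
\end{quote}
The test for integers alone suffices to decide whether a differential curve is birational to an algebraic curve, of any genus. We also show that the degree of a parametrization cannot be bounded in terms of the order and degree of $A$, even for order one and degree three. So the problem is not a search within a bound of that kind.

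The proof uses the generating form of \cite{AMP} and the degree estimate of \cite{HLZ}. We prove the variant of the estimate that we need, which holds in any dimension and whose constants require only tests for integers. The arithmetic tests of \cite{HLZ} are replaced by two tests that work over any field. They use the structure of the differential function field. In particular, the derivation determines the normalization of a logarithmic form, which removes the torsion problem met in \cite{HLZ}.

Section 2 fixes the notation. Section 3 gives the criterion for unirationality, and Section 4 studies first integrals of large degree. Section 5 contains the algorithm and the main theorem. Section 6 lists what remains open.

\section{Basic notions and notation}

Let $(\ff,\delta)$ be an ordinary differential field of characteristic $0$, and let $k$ be its algebraic closure. The derivation extends uniquely to algebraic extensions. For an irreducible $A\in\ff\{x,y\}$, the \emph{differential curve} $(\C,A)$ is the general component of $A=0$. We write $K=\ff\langle x,y\rangle$ for its differential function field, using the letters $x,y$ also for a generic point. Two curves are \emph{birational} if their differential function fields are isomorphic over $\ff$.

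The curve $\C$ is \emph{unirational} if it has a generic point $\mathcal P(u)\in\ff\langle u\rangle^2$, with $u$ differentially transcendental. The parametrization $\mathcal P(u)$ is \emph{proper} if $\ff\langle\mathcal P(u)\rangle=\ff\langle u\rangle$. By the differential L\"uroth theorem, $\C$ is unirational if and only if $K=\ff\langle u\rangle$ for some $u\in K$ \cite[Proposition 3.3]{FL}. The expressions of $x,y$ in such a $u$ form a proper parametrization.

If $A$ is reducible over $k$, then $\ff$ is not algebraically closed in $K$ and $\C$ is not unirational. So we assume that $A$ is absolutely irreducible. By symmetry we also assume that $q=\ord_yA\geq0$. Then the $x^{(i)}$ with $i\geq0$ and the $y^{(j)}$ with $j<q$ form a transcendence basis of $K/\ff$. For $r\geq\ord A$ put
\[
E_r=\ff(x,x',\ldots,x^{(r)},y,y',\ldots,y^{(q)}).
\]
The extension $K=E_r(x^{(r+1)},x^{(r+2)},\ldots)$ is purely transcendental, so $E_r$ is algebraically closed in $K$.

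An \emph{algebraic curve} $\Gamma$ is regarded as a differential curve of order zero. If $\ff(\Gamma)$ is its usual function field and $f\in\ff(\Gamma)$ is transcendental over $\ff$, then its differential function field is the purely transcendental extension $\ff(\Gamma)(f',f'',\ldots)$.

\begin{definition}
The field $\ff$ is \emph{effective} if it is countable, its field operations, equality and derivation are computable, and there is an algorithm to factor univariate polynomials over it. We consider two further conditions.
\begin{itemize}
\item[(Z)] One can decide whether a given element of $\ff$ lies in $\Z$.
\item[(C)] One can decide whether a given smooth conic over $\ff$ has an $\ff$-point.
\end{itemize}
\end{definition}

Factorization algorithms pass to finitely generated field extensions of $\ff$ and to their algebraic closures, and membership in $\ff$ is decidable in these fields \cite[Chapter 19]{FJ}. Hence (Z) passes to them as well. Over such fields we freely use the standard algorithms of algebraic geometry: elimination, primary decomposition, global sections of coherent sheaves \cite{Vas}, resolution of singularities \cite{BM}, and computations on algebraic curves \cite{SWP}. In particular, given a subfield of a finitely generated extension by its generators, we can test membership in it and compute its relative algebraic closure.

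\section{The algebraic curve attached to a differential curve}

In this section, we reduce unirationality to a question on the first integrals of one differential form.

Let $\D=K[\delta]$. The space $\Omega=\Omega_{K/\ff}$ of K\"ahler differentials is a left $\D$-module under $\delta(a\,db)=a'\,db+a\,d(b')$ \cite{Johnson}. Put
\[
L_1=\sum_i\frac{\partial A}{\partial x^{(i)}}\delta^i,\qquad L_2=\sum_j\frac{\partial A}{\partial y^{(j)}}\delta^j\qquad\text{in }\D.
\]
The following lemma is the algebraic form of the single-input construction in \cite{AMP}.

\begin{lemma}\label{lm-free}
The $\D$-module $\Omega$ is free of rank one if and only if $\gcld(L_1,L_2)=1$. In that case a generator $\omega$ is given by the left Euclidean algorithm, and it is unique up to a factor in $K^*$.
\end{lemma}
\begin{proof}
The map $(M_1,M_2)\mapsto M_1dx+M_2dy$ induces a homomorphism $\D^2/\D(L_1,L_2)\to\Omega$. Since $L_2$ has degree $q$, the source is spanned over $K$ by the $(\delta^i,0)$ with $i\geq 0$ and the $(0,\delta^j)$ with $j<q$. These are sent to a basis of $\Omega$, so the homomorphism is an isomorphism.

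The left Euclidean algorithm gives $U\in\mathrm{GL}_2(\D)$ with $(L_1,L_2)U=(G,0)$, where $G=\gcld(L_1,L_2)$. Thus $\Omega\cong\D/\D G\oplus\D$. If $G\neq1$, the first summand is nonzero and of finite dimension over $K$, so $\Omega$ is not free. If $G=1$, the second entry of $U^{-1}(dx,dy)^{\mathrm T}$ is a free generator. Uniqueness holds because the units of $\D$ are the elements of $K^*$.
\end{proof}

When $\gcld(L_1,L_2)=1$, we define
\[
K_0=\{f\in K: df\in K\omega\}.
\]
This field is a birational invariant of $\C$. It is algebraically closed in $K$ and has transcendence degree at most one over $\ff$.

Write $dx=P_1\omega$ and $dy=P_2\omega$ with $P_i\in\D$. Fix $r\geq\max\{1,\ord A,\deg P_2\}$ so large that $\omega\in\Omega_{E_r/\ff}$. Put
\[
E=E_r,\qquad n=\operatorname{tr.deg}E/\ff=r+q+1\geq2.
\]
An element of $K_0$ has zero partial derivatives with respect to the $x^{(i)}$ with $i>r$. Hence $K_0\subset E$.

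\begin{theorem}\label{th-criterion}
The curve $(\C,A)$ is birational to an algebraic curve $\Gamma$ if and only if
\[
\gcld(L_1,L_2)=1\quad\text{and}\quad K=\ff\langle K_0\rangle.
\]
In that case $K_0\cong\ff(\Gamma)$, and for each $f\in K_0\setminus\ff$ we have
\begin{equation}\label{eq-E}
E=K_0(f',\ldots,f^{(n-1)}).
\end{equation}
The curve $\C$ is unirational if and only if, in addition, $K_0$ is a rational function field over $\ff$.
\end{theorem}
\begin{proof}
Suppose $K=\ff(\Gamma)(f',f'',\ldots)$. Then $df,df',\ldots$ is a basis of $\Omega$, so $\Omega$ is free on $df$. Hence $\gcld(L_1,L_2)=1$, and $K_0$ is the algebraic closure of $\ff(f)$ in $K$, which is $\ff(\Gamma)$.

Conversely, suppose the two conditions hold and take $f\in K_0\setminus\ff$. Then $df$ is a free generator of $\Omega$, so $f$ is differentially transcendental. Since $K_0\subset E$, we can write $K_0=\ff(f,f_1)$ with $f_1$ algebraic over $\ff(f)$. Thus $(f,f_1)$ is a generic point of a differential curve of order zero, and $K=\ff\langle f,f_1\rangle$. The assertion on unirationality is the case $\Gamma=\PP^1$.

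It remains to prove \eqref{eq-E}. The space $\Omega/\D\,dx\cong\D/\D P_1$ has dimension $q$, so $\deg P_1=q$. As $\deg P_2\leq r$, the differentials of the generators of $E$ lie in the span of $df,\ldots,df^{(r+q)}$. Hence $E\subset K_0(f',\ldots,f^{(n-1)})$. Both fields have transcendence degree $n$ and $E$ is algebraically closed in $K$, so they are equal.
\end{proof}

If $A$ is linear and $\gcld(L_1,L_2)=1$, the matrix $U$ has entries in $\ff[\delta]$. The first entry of $U^{-1}(x,y)^{\mathrm T}$ then lies in $\ff$ and the second generates $K$. This recovers \cite[Theorem 5.4]{FL}.

For nonlinear $A$, the difficulty is to find an element of $K_0\setminus\ff$. When a degree bound is known, this is linear algebra, as in the method of extactic curves \cite{Pereira}. Let $\partial_1,\ldots,\partial_{n-1}$ be a basis of the $\ff$-derivations of $E$ on which $\omega$ vanishes. Their field of common constants is $K_0$.

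\begin{lemma}\label{lm-search}
Let $\ff$ be effective and let $z_1,\ldots,z_n$ be a transcendence basis of $E/\ff$. Given $N$, one can decide whether the $z_i$ satisfy a nonzero polynomial relation of degree at most $N$ over $K_0$. If they do, one can compute an element of $K_0\setminus\ff$.
\end{lemma}
\begin{proof}
Let $\mathbf z\in E^\nu$ be the vector of all monomials in the $z_i$ of degree at most $N$. By repeated differentiation, compute the smallest subspace $W\subset E^\nu$ that contains $\mathbf z$ and is stable under the $\partial_i$. If $w$ belongs to its reduced echelon basis, then $\partial_iw\in W$ vanishes in all pivot positions, so $\partial_iw=0$. Thus this basis has entries in $K_0$.

A linear form over $K_0$ vanishes on $\mathbf z$ if and only if it vanishes on $W$. So a relation exists if and only if $W\neq E^\nu$. In that case some entry of the basis is not in $\ff$, because the monomials are linearly independent over $\ff$.
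\end{proof}

The next example shows that both the answer and the degree depend on the arithmetic of the coefficients.

\begin{example}\label{ex-c}
For $c\in\ff^*$, let $A_c=xy'-cx'y-x^2y$. We claim that
\[
(\C,A_c)\text{ is unirational}\iff(\C,A_c)\text{ is birational to an algebraic curve}\iff c\in\Z.
\]
Here $K=\ff(x,y)(x',x'',\ldots)$. The form $\omega=dy/y-c\,dx/x$ satisfies $\delta\omega=(1-c'/x)\,dx$, so it generates $\Omega$, and does so freely since $\dim_K\Omega=\infty$. Hence $K_0$ is the field of constants of $\partial=x\partial_x+cy\partial_y$ in $\ff(x,y)$.

If $P/Q\in K_0$ is in lowest terms, then $\partial P=\alpha P$ and $\partial Q=\alpha Q$ for some $\alpha\in\ff$. So $i+cj=\alpha$ for every monomial $x^iy^j$ of $P$ and $Q$. For $c\notin\Q$ this gives $K_0=\ff$. For $c=a/b$ in lowest terms with $b>0$, it gives $K_0=\ff(w)$ with $w=y^b/x^a$. Since $w'/w=bx$, we have $\ff\langle w\rangle=\ff(x,y^b)(x',x'',\ldots)$, which has index $b$ in $K$. The claim follows from Theorem \ref{th-criterion}.

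For $c\in\Z$, every parametrization has the form
\[
x=w'/w,\qquad y=w\,(w'/w)^c,\qquad w\in\ff\langle u\rangle\setminus\ff.
\]
If $w$ has order $m$, then $y$ has degree $|c|$ in $u^{(m+1)}$. So the least degree of a parametrization is unbounded among unirational curves of order one and degree three.
\end{example}

\section{First integrals of large degree}

In this section, $\ff$ is effective and satisfies (Z). Let $V$ be a smooth irreducible variety of dimension $n\geq2$, closed in a projective space over $k$, and let $\omega$ be a nonzero rational $1$-form on $V$. Locally $\omega=a\omega_0$, where $\omega_0$ is regular and its zeros have codimension at least two. The functions $a$ define a divisor $\dv\omega$. The \emph{degree} of a rational function is the degree of its polar divisor.

A \emph{first integral} is an element $f\in k(V)$ with $df\wedge\omega=0$. If there is a nonconstant one, the first integrals form the function field of a smooth projective curve $\Gamma$, and this field is algebraically closed in $k(V)$. We then write $\pi\colon V\dashrightarrow\Gamma$ for the induced map and $D$ for the degree of its fibers.

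\begin{definition}\label{def-euclid}
Suppose that $\pi$ exists. Let $\varphi\in k(V)^*$, $\gamma^{12}=\varphi$ and $\theta=\gamma\omega$. We call $\varphi$ a \emph{Euclidean factor} if there is a finite cover $\widetilde\Gamma\to\Gamma$ with $k(V)(\gamma)=k(V)\,k(\widetilde\Gamma)$, such that one of the following holds:
\begin{itemize}
\item[(a)] $\widetilde\Gamma$ has genus one and $\theta$ is the pullback of a regular form on $\widetilde\Gamma$;
\item[(b)] $k(\widetilde\Gamma)=k(v)$ and $\theta=c\,dv/v$ for some $c\in k^*$.
\end{itemize}
\end{definition}

\begin{prop}\label{prop-large}
From $(V,\omega)$ one can compute an integer $D_0$ and a function $\varphi\in k(V)^*$ with the following property: if $\pi$ exists and $D>D_0$, then $\varphi$ is a Euclidean factor.
\end{prop}

For surfaces over $\overline\Q$, this is due to Huang, Liu and Zhang \cite[Sections 2--4]{HLZ}. The base change in Lemma \ref{lm-hodge} and the count of multiplicities that follows it are their method. Their constants require a full reduction of singularities, and hence a test for rational numbers. We stop the reduction earlier, so that (Z) is enough.

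\medskip
We first define some computable constants, without assuming that $\pi$ exists. Let $X_0$ be the section of $V$ by $n-2$ hyperplanes whose coefficients $\lambda$ are indeterminates. It is a smooth irreducible surface over the algebraic closure of $k(\lambda)$. At a point $p$ with $\omega_0(p)\neq0$, the restriction of $\omega_0$ vanishes only if $\omega_0(p)$ lies in the span of the differentials of the $n-2$ hyperplanes. This condition has codimension two. Hence $\omega_0|_{X_0}$ has finitely many zeros, and
\begin{equation}\label{eq-restrict}
\dv(\omega|_{X_0})=(\dv\omega)|_{X_0}.
\end{equation}

The form $\omega$ defines a foliation on $X_0$. Repeatedly blow up the singular points at which a generating vector field has nilpotent linear part. By Seidenberg's theorem \cite{Seidenberg}, \cite[Chapter 1]{Brunella}, this process stops. It gives a surface $X$ and a foliation $\G$ with canonical class $K_\G=K_X-\dv(\omega|_X)$. Let $H$ be the pullback of the hyperplane class and let $s$ be the number of singular points of $\G$.

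Let $\Lambda$ be the set of the ratios of eigenvalues, taken in both orders, at those singular points where both eigenvalues are nonzero. Define finite sets
\[
S_0=\{1,\ldots,6\},\qquad S_{i+1}=S_i\cup\big(\Z_{>0}\cap\{-\alpha m:\alpha\in\Lambda,\ m\in S_i\}\big).
\]
They are computable by (Z). Put
\[
M=\max S_s,\qquad\kappa=|K_\G\cdot H|+H^2,\qquad T=8\kappa sM^2+|\deg\dv\omega|+1.
\]

Now suppose that $\pi$ exists. By Bertini's theorem, its restriction to $X$ has irreducible general fiber, of $H$-degree $D$. The ground field is countable, so we may embed it in $\mathbb C$. The singular points of $\G$ are then of two kinds \cite[Chapter 1]{Brunella}.
\begin{itemize}
\item \emph{Saddles.} If the ratio of eigenvalues is not a positive rational number, the singularity is reduced. It has at most two separatrices, which are smooth and transverse. So $\pi$ is regular there and equals $z^mw^{m'}$ in local coordinates, with $m,m'\geq1$. In particular $-m'/m\in\Lambda$.
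\item \emph{Nodes.} Otherwise the Poincar\'e--Dulac theorem applies. The resonant form $(az+w^a)\partial_z+w\partial_w$ has no nonconstant meromorphic first integral. So $\G$ is locally generated by $az\partial_z+bw\partial_w$, with $a,b$ coprime positive integers, and $\pi$ is a function of $z^b/w^a$.
\end{itemize}

Let $X'\to X$ be the blowup of each node with weights $(a,b)$. This surface is used only in the proof and is not computed. It is normal and projective, and $\pi\colon X'\to\Gamma$ is a morphism with connected fibers. The new exceptional curves are not contained in fibers, and along them every fiber is locally irreducible. Thus distinct components of a fiber meet only at saddles.

Let $C$ be a component of a fiber, of multiplicity $m$. By the above, $B=mC$ is a Cartier divisor. Its intersection number with the whole fiber is zero, so
\begin{equation}\label{eq-self}
-B^2=\sum mm',
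\end{equation}
where the sum is over the saddles at which $C$ meets another component, of multiplicity $m'$. We call $b=H\cdot B$ the \emph{mass} of $C$. The masses in each fiber add up to $D$. We call $C$ \emph{minor} if $b\leq D/2$.

\begin{lemma}\label{lm-hodge}
A minor component satisfies $b\leq4\kappa(-B^2)$.
\end{lemma}
\begin{proof}
We may assume $b>0$. Take a general curve $\ell\in|H|$. It is smooth and irreducible, avoids the exceptional curves and the singular points of $\G$, and meets $C$ transversally in $b/m$ points. The map $\ell\to\Gamma$ has degree $D$. Let $Z$ be the minimal resolution of the normalization of the irreducible surface $X'\times_\Gamma\ell$. The projection $\psi\colon Z\to X'$ has degree $D$, and the diagonal gives a section $\sigma$ of $Z\to\ell$.

Near a point of $\ell$ we have $\pi=z^j$ in suitable coordinates $(z,w)$. If $\tau$ is a local parameter on $\ell$, the fiber product is $z^j=z(\tau)^j$. The section $\sigma$ lies on the smooth branch $z=z(\tau)$, which has coordinates $(\tau,w)$. So the normal bundle of $\sigma$ is the tangent bundle of $\G$ restricted to $\ell$, and $\sigma^2=-K_\G\cdot H$. Therefore $W=D\sigma-\psi^*H$ satisfies
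\[
-W^2=D^2K_\G\cdot H+DH^2\leq\kappa D^2.
\]

For $p\in\ell\cap C$, let $B_p$ be the part of $\psi^*B$ lying in the fiber over $p$. The map $\ell\to\Gamma$ has local degree $m$ at $p$, so $\psi_*B_p=mB$. The projection formula gives
\[
B_p^2=mB^2,\qquad B_p\cdot\psi^*H=mb,
\]
and also $B_p\cdot\sigma=m$. Hence $R=\sum_pB_p$ has $R^2=bB^2$ and $W\cdot R=b(D-b)$.

Both $W$ and $R$ are orthogonal to the fiber of $Z\to\ell$. By the Hodge index theorem, the intersection form is negative semidefinite on such classes. So $(W\cdot R)^2\leq W^2R^2$, which gives $b(D-b)^2\leq\kappa D^2(-B^2)$. The lemma follows since $D-b\geq D/2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-large}]
Suppose that $\pi$ exists and $D>42MT$. Call a fiber on $X'$ \emph{heavy} if all its multiplicities are at least $7$, and \emph{light} otherwise.

The dual graph of a fiber is connected and has at most $s$ edges. So all multiplicities in a light fiber belong to $S_s$ and are at most $M$. By \eqref{eq-self} and Lemma \ref{lm-hodge}, the minor components of all light fibers together have mass at most $8\kappa sM^2<D$. Hence a light fiber over $a\in\Gamma$ has exactly one component that is not minor. Let $m_a\leq M$ be its multiplicity. For a heavy fiber, put $m_a=\infty$.

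Let $d_a$ be the $H$-degree of the reduced fiber over $a$. For a light fiber, $|d_a-D/m_a|$ is at most the total mass of its minor components. Let $g$ be the genus of $\Gamma$ and let $\eta$ be a nonzero rational form on $\Gamma$, defined over $k$. Then
\begin{equation}\label{eq-ram}
\dv\pi^*\eta=\pi^*\dv\eta+\sum(m-1)C,
\end{equation}
where the sum is over all components of fibers. This identity holds on $V$, on $X_0$ and on $X$. Since $\pi^*\eta/\omega$ is a rational function, taking degrees gives
\[
\deg\dv\omega=(2g-2)D+\sum_a(D-d_a).
\]
Put
\[
\chi=2g-2+\sum_a\Big(1-\frac1{m_a}\Big),\qquad\varepsilon=\frac1D\sum_{a\text{ heavy}}d_a.
\]
The preceding estimates yield
\begin{equation}\label{eq-chi}
|\chi-\varepsilon|<\frac TD<\frac1{42M}.
\end{equation}

We claim that $\chi=0$. If there are $j$ heavy fibers, then $0\leq\varepsilon\leq j/7$.

Suppose $\chi<0$. Then $g=0$. Either at most two of the $m_a$ exceed $1$ and at most one is infinite, or those exceeding $1$ are $(2,2,m)$ with $m\leq M$, $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$. In each case $\chi\leq-1/(30M)$, which contradicts \eqref{eq-chi}.

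Suppose $\chi>0$. For $j=0,1,2$, the least positive values of $\chi$ are $1/42$, $1/6$ and $1/2$. They are attained at $(2,3,7)$, $(2,3,\infty)$ and $(2,\infty,\infty)$. For $j\geq3$ we have $\chi\geq j-2$. In each case $\chi-\varepsilon\geq1/42$, which again contradicts \eqref{eq-chi}.

So $\chi=0$, and \eqref{eq-chi} gives $\sum_{a\text{ heavy}}d_a<T$. Moreover, either $g=1$ and all $m_a=1$, or $g=0$ and the $m_a>1$ form one of the lists
\[
(2,2,2,2),\quad(3,3,3),\quad(2,4,4),\quad(2,3,6),\quad(\infty,\infty),\quad(2,2,\infty).
\]

If $m_a>1$, the fiber over $a$ has a multiple component of positive degree, which is therefore a curve on $X_0$. By \eqref{eq-restrict} and \eqref{eq-ram}, this curve is the section of a multiple component of a fiber on $V$. So $a$ is a $k$-point, and we can return to $V$. The generic section preserves the degrees and multiplicities of the components of fibers over $k$-points.

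If $g=1$, let $\widetilde\Gamma=\Gamma$ and let $\theta_0$ be a nonzero regular form on it. If $g=0$, choose a coordinate $u$ in which the points with $m_a>1$ are finite. Put
\[
\theta_0=du\Big/\prod_a(u-a)^{1-1/m_a},
\]
and let $\widetilde\Gamma$ be the cyclic cover obtained by adjoining the denominator. For the first four lists, $\theta_0$ has no zeros or poles on $\widetilde\Gamma$, so $\widetilde\Gamma$ has genus one. For the last two, it has two simple poles and no zeros, so $k(\widetilde\Gamma)=k(v)$ and $\theta_0=c\,dv/v$. Thus $\varphi_0=(\theta_0/\omega)^{12}$ lies in $k(V)$ and is a Euclidean factor.

Along a component of multiplicity $m$ over $a$, the divisor $\dv\varphi_0+12\dv\omega$ has coefficient $12(m/m_a-1)\geq-12$. Its other coefficients are zero. A coefficient can be negative only for a minor component of a light fiber or for a component of a heavy fiber. Hence
\[
\deg\varphi_0\leq e:=24T+12\deg(\dv\omega)_+.
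\]
A prime divisor of degree $d$ on $V$ lies on a hypersurface of degree $d$ that does not contain $V$. So $\varphi_0$ is a quotient of two elements of $H^0(V,\mathcal O(e))$. Since $\theta_0$ is closed, $\varphi_0$ solves
\begin{equation}\label{eq-phi}
d\varphi\wedge\omega+12\varphi\,d\omega=0.
\end{equation}

We can now describe the output. Put $D_0=\max\{42MT,\,2e\deg V\}$. By elimination, look for a nonzero solution $\varphi$ of \eqref{eq-phi} that is a quotient of two elements of $H^0(V,\mathcal O(e))$. If there is none, put $\varphi=1$.

If $\pi$ exists and $D>D_0$, then a solution is found, and $\varphi/\varphi_0$ is a first integral of degree at most $2e\deg V<D$. A nonconstant first integral has degree at least $D$. So $\varphi/\varphi_0\in k^*$ and $\varphi$ is a Euclidean factor.
\end{proof}

\section{Rational parametrization for differential curves}

We return to the curve $(\C,A)$. For the construction of the algorithm, assume that $\ff$ is effective and satisfies (Z), and that $\gcld(L_1,L_2)=1$. Let $V$ be a smooth projective model of $E$ over $\ff$. Apply Proposition \ref{prop-large} to $(V,\omega)$ over $k$ to obtain $D_0$ and $\varphi$. Put
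\[
\gamma^{12}=\varphi,\qquad\widetilde E=kE(\gamma),\qquad\theta=\gamma\omega,
\]
and let $\widetilde V$ be a smooth projective model of $\widetilde E$. Derivatives are taken in the differential field $kK(\gamma)$. We use the following two tests.

\medskip\noindent
{\bf Test (a).} The test succeeds if $\theta$ is regular on $\widetilde V$ and $\dim H^0(\widetilde V,\Omega^1)=1$.

\medskip\noindent
{\bf Test (b).} The test succeeds if all of the following steps can be carried out.
\begin{enumerate}
\item Check that $\theta$ is closed and has at least one pole on $\widetilde V$, and that its poles $Z_1,\ldots,Z_l$ are simple. Compute the residues $\rho_i\in k^*$, and rescale $\theta$ so that $\rho_1=1$.
\item Find $h\in\widetilde E$ with $dh=\delta\theta$.
\item Check that $h,h',\ldots,h^{(n-2)}$ lie in $\widetilde E$ and are algebraically independent over $k$. Regard $\widetilde E$ as a function field of one variable over $k(h,\ldots,h^{(n-2)})$. Find a pole of the image of $\theta$ on this curve with residue $c_0\in k^*$.
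\item Check that all $n_i=\rho_i/c_0$ are integers, find $v_0\in\widetilde E$ with $\dv v_0=\sum n_iZ_i$, and check that $dv_0\wedge\omega=0$.
\end{enumerate}

Both tests terminate. In Step 2, the form $\delta\theta$ must be a rational form on $\widetilde V$, and its polar divisor bounds that of $h$. So this step is linear algebra. Step 4 uses (Z) and one computation of global sections.

\begin{lemma}\label{lm-tests}
\begin{enumerate}
\item[(1)] If one of the tests succeeds, then $K_0\neq\ff$.
\item[(2)] If $\C$ is birational to an algebraic curve and $D>D_0$, then one of the tests succeeds.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) There is $f\in\widetilde E\setminus k$ with $df\wedge\omega=0$. For Test (b), take $f=v_0$. For Test (a), the Albanese variety of $\widetilde V$ is an elliptic curve and $\theta$ is pulled back from it, so take any nonconstant function on that curve. The derivations $\partial_i$ of Section 3 extend to the algebraic extension $\widetilde E/E$ and annihilate $f$. They therefore annihilate the coefficients of its minimal polynomial over $E$. These coefficients lie in $K_0$, and they do not all lie in $\ff$ because $f\notin k$.

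(2) By Proposition \ref{prop-large}, $\varphi$ is a Euclidean factor. By \eqref{eq-E},
\[
\widetilde E=k(\widetilde\Gamma)(f',\ldots,f^{(n-1)})\qquad\text{for }f\in K_0\setminus\ff.
\]
So $\widetilde V$ is birational to $\widetilde\Gamma\times\PP^{n-1}$. In case (a) of Definition \ref{def-euclid}, this shows that Test (a) succeeds.

In case (b), we have $f\in k(v)$, and hence $\widetilde E=k(v,v',\ldots,v^{(n-1)})$. Also $\theta=c\,dv/v$, so $\rho_i=c\ord_{Z_i}v$. After the rescaling in Step 1, $c$ is a rational number. Thus $c'=0$ and
\[
\delta\theta=c\,d(v'/v).
\]
Since $n\geq2$, Step 2 finds $h=cv'/v+c_1$ with $c_1\in k$. It follows that
\[
\widetilde E=k(h,h',\ldots,h^{(n-2)})(v).
\]
The curve in Step 3 is therefore the projective line with coordinate $v$, and the only residues of $\theta$ on it are $\pm c$. So $c_0=\pm c$ and $\sum n_iZ_i=\pm\dv v$. Step 4 then finds $v_0\in k^*v^{\pm1}$, and Test (b) succeeds.
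\end{proof}

We can now state the algorithm.

\medskip\noindent
{\bf Algorithm Differential-Curve-Parametrization:} {\bf DCP}$(A)$

\smallskip\noindent
{\bf Input:} An absolutely irreducible $A\in\ff\{x,y\}$.

\noindent
{\bf Output:} A proper parametrization of $(\C,A)$ if it is unirational, and No otherwise.
\begin{enumerate}
\item If $\gcld(L_1,L_2)\neq1$, return No. Otherwise compute $\omega$, $E$, $V$, $D_0$ and $\varphi$. Choose a transcendence basis $z_1,\ldots,z_n$ of $E$ among the affine coordinates of $V$.
\item Apply Lemma \ref{lm-search} with $N=D_0$. If it gives $f\in K_0\setminus\ff$, go to Step 4.
\item If Tests (a) and (b) both fail, return No. Otherwise apply Lemma \ref{lm-search} with $N=D_0+1,D_0+2,\ldots$ until it gives $f\in K_0\setminus\ff$.
\item Compute $K_0$ as the algebraic closure of $\ff(f)$ in $E$. If $x$ or $y$ is not in $K_0(f',\ldots,f^{(n-1)})$, return No. Otherwise compute a plane model $\Gamma$ of $K_0$, and express $x,y$ in its coordinates and their derivatives.
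\item If $\Gamma$ has positive genus, return No. Otherwise transform $\Gamma$ birationally into a smooth conic. If the conic has no $\ff$-point, return No.
\item Find an $\ff$-point of the conic, use it to compute $u$ with $K_0=\ff(u)$, and return $(x,y)$ expressed in $u$.
\end{enumerate}

Condition (C) is needed only in Step 5. The following is our main theorem.

\begin{theorem}\label{th-main}
Let $\ff$ be an effective differential field.
\begin{enumerate}
\item[(1)] It is decidable whether an absolutely irreducible differential curve $(\C,A)$ over $\ff$ is birational to an algebraic curve if and only if $\ff$ satisfies {\rm(Z)}. In that case Steps 1--4 of {\bf DCP} decide this, and compute the algebraic curve and the birational map when they exist.
\item[(2)] It is decidable whether an irreducible differential curve $(\C,A)$ over $\ff$ is unirational if and only if $\ff$ satisfies {\rm(Z)} and {\rm(C)}. In that case {\bf DCP} computes a proper parametrization of every unirational curve.
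\end{enumerate}
\end{theorem}
\begin{proof}
(1) Assume (Z). The only unbounded search in Steps 1--4 is the one in Step 3. By Lemma \ref{lm-tests}(1), it is started only when $K_0\neq\ff$. Then $E$ has transcendence degree $n-1$ over $K_0$, so the $z_i$ satisfy a relation over $K_0$ and the search stops. If Step 4 is completed without returning No, then $K=\ff\langle K_0\rangle$, and $\C$ is birational to $\Gamma$ by Theorem \ref{th-criterion}.

Conversely, suppose that $\C$ is birational to an algebraic curve. By Theorem \ref{th-criterion}, neither Step 1 nor Step 4 returns No. The generic fiber of $\pi$ is a variety over $K_0$ of dimension $n-1$ and degree $D$. Its image under the linear projection to the coordinates $z_1,\ldots,z_n$ lies on a hypersurface over $K_0$ of degree at most $D$. So if $D\leq D_0$, Step 2 finds $f$. If $D>D_0$, Step 3 does not return No, by Lemma \ref{lm-tests}(2). Thus Steps 1--4 are correct.

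The necessity of (Z) follows from Example \ref{ex-c}.

(2) Assume (Z) and (C). Absolute irreducibility is decidable, and it is necessary for unirationality. A curve of genus zero is birational over $\ff$ to a smooth conic, and its function field is rational if and only if the conic has an $\ff$-point. Such a point can be found by enumeration once it is known to exist. So {\bf DCP} is correct by (1) and Theorem \ref{th-criterion}. Its output is proper because $K=\ff\langle K_0\rangle=\ff\langle u\rangle$.

Conversely, suppose that unirationality is decidable. Example \ref{ex-c} gives (Z). By Theorem \ref{th-criterion}, a smooth conic is unirational as a differential curve if and only if it has an $\ff$-point. This gives (C).
\end{proof}

\begin{cor}
Unirationality of differential curves is decidable, and proper parametrizations are computable, over each of the following fields: number fields; $\Q(t)$ and $\overline\Q(t)$ with $\delta=d/dt$; and the algebraic closure of any finitely generated differential extension of $\Q$.
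\end{cor}
\begin{proof}
A finitely generated ordinary differential extension of $\Q$ is purely transcendental over a finitely generated field, with a computable derivation. So all the listed fields are effective and satisfy (Z). Condition (C) holds for number fields by the Hasse--Minkowski theorem, and for $\Q(t)$ by \cite{HC}. Over $\overline\Q(t)$, by Tsen's theorem, and over algebraically closed fields, every conic has a point.
\end{proof}

\begin{remark}
The theorem also applies to irreducible differential curves in $\mathbb A^m$ given by a characteristic set. Choose a differentially transcendental coordinate $x$. Since $\ff\langle x\rangle$ contains a nonconstant, the function field has a primitive element over it. Ritt's resolvent construction \cite{Ritt,CH} then computes a birational plane model.
\end{remark}

We end this section with an illustration of Test (b).

\begin{example}
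Let $A=x'y+cxy'-x^2y^2$, with a constant $c\neq0,1$. The closed form $\theta=dx/x+c\,dy/y$ satisfies $\delta\theta=d(xy)$ and generates $\Omega$. Its residues along $x=0$ and $y=0$ are $1$ and $c$. We take $h=xy$. Over the field generated by $h$ and its derivatives, $\theta$ becomes $(c-1)\,dy/y$. So the test asks whether $j=1/(c-1)$ is an integer. If it is, then $u=x^jy^{j+1}$ gives the proper parametrization
\[
x=\frac1u\Big(\frac{u'}{ju}\Big)^{j+1},\qquad y=u\Big(\frac{u'}{ju}\Big)^{-j}.
\]
\end{example}

\section{Problems for further study}

Theorem \ref{th-main} settles decidability, but we have not estimated the complexity of {\bf DCP}. It would be useful to avoid the resolution of singularities and the nonlinear system \eqref{eq-phi}.

The size of the output is also not fully understood. For $A\in\Z\{x,y\}$ of fixed order and degree, Example \ref{ex-c} shows that the least degree of a parametrization can grow linearly with the largest coefficient of $A$. The algorithm gives a computable upper bound. We do not know whether there is always a bound polynomial in that coefficient.

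\end{document}
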